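\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\core}{core}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ch}[1]{\mathbf{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[When First-Fit Is Linear or Almost Linear]{The Forbidden Subposets That Make First-Fit\\ Linear or Almost Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF(w,Q)$ be the largest number of chains that First-Fit uses on a poset of width at most $w$ with no induced copy of $Q$. Joret and Milans ({\it Order}, 28(3):455--464, 2011) showed that $\FF(w,Q)$ is linear in $w$ when $Q$ consists of two incomparable chains, and asked which posets $Q$ have this property. We answer their question, and more generally find all $Q$ for which $\FF(w,Q)$ is subquadratic. If $\FF(w,Q)$ is not $O(w)$, then it is $\Omega(w\log w/\log\log w)$, and this order is attained. We also prove that First-Fit uses at most $kw\,2^{O(\sqrt{\log w})}$ chains on a class that contains all series-parallel posets and all posets without two incomparable chains of size $k$. For every fixed $k\geq2$, this bound is tight up to the constant in the exponent.
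\end{abstract}

\maketitle

\section{Introduction}

Dilworth's theorem says that a poset whose largest antichain has $w$ elements, that is, a poset of \emph{width} $w$, is a union of $w$ chains. An \emph{on-line} algorithm receives the elements one by one and must commit each of them to a chain on arrival, and it needs more chains than that. Szemer\'edi showed that $\Omega(w^2)$ chains can be forced (see~\cite{survey,K86}), and the best published upper bound is $w^{O(\log\log w)}$, due to Bosek and Krawczyk~\cite{BK}.

The simplest on-line algorithm is First-Fit, which adds each new element to the earliest chain that can accept it. Kierstead~\cite{K86} showed that it may use arbitrarily many chains on posets of width $2$. Much of the subsequent work asks what happens when a subposet is forbidden. Let $\FF(w,Q)$ denote the supremum of the number of chains used by First-Fit on posets of width at most $w$ with no induced copy of $Q$.

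The most studied case is $Q=\ch2+\ch2$, which defines the interval orders~\cite{F}. Here $\FF(w,Q)$ lies between $(5-o(1))w$~\cite{KST} and $8w$~\cite{NB,PRV}, and a recent preprint lowers the upper bound to $(3+2\sqrt2)w$~\cite{new}. For $Q=\ch k+\ch k$, two incomparable chains of size $k$, Bosek, Krawczyk and Szczypka~\cite{BKS} proved an $O(kw^2)$ bound and Joret and Milans~\cite{JM} an $O(k^2w)$ bound. Dujmovi\'c, Joret and Wood~\cite{DJW} then found the correct order $\Theta(kw)$.

Joret and Milans~\cite{JM} asked for which posets $Q$ the function $\FF(w,Q)$ is finite, for which it is polynomial, and for which it is linear. Bosek, Krawczyk and Matecki~\cite{BKM} answered the first question: it is finite whenever $Q$ has width at most $2$. Building on work of Kierstead and Smith~\cite{KS}, Milans and Wigal~\cite{MW} showed that it is either at most $w^{O(\log w)}$ or at least $2^w-1$, and determined which case holds for each $Q$. It is also known that $\FF(w,Q)=w^2$ for the four-element diamond~\cite{KS}, and that $\FF(w,Q)=(1+o(1))w^{3/2}$ for the four-element butterfly~\cite{MW}.

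Our main result answers the linear question and identifies every $Q$ with $\FF(w,Q)=o(w^2)$. Two families are involved. The \emph{fork} $F_{a,b}$ is a chain of size $a$ placed below $\ch b+\ch1$. The poset $N_{b,c}$ consists of a chain of size $b+1$ and a chain of size $c+1$, where the only relation between them is that the bottom of the first is below the top of the second. Thus $N_{1,1}$ is the usual poset $N$. Up to duality, and apart from the trivial cases $Q=\ch1$ and $Q=\ch1+\ch1$, the answer is as follows (Theorem~\ref{thm:main}).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
Q & \FF(w,Q)\\ \hline
\ch r,\quad \ch r+\ch s,\quad N,\quad F_{a,1} & \Theta(w)\\
F_{a,b}\text{ with }b\geq2 & \Theta(w\log w/\log\log w)\\
N_{b,1}\text{ with }b\geq2 & \Omega(w\log w),\text{ and at most }w\,2^{O(\sqrt{\log w})}\\
N_{b,c}\text{ with }b,c\geq2 & w\,2^{\Theta(\sqrt{\log w})}\\
\text{the butterfly (due to \cite{MW})} & (1+o(1))\,w^{3/2}\\
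\text{every other poset} & \text{at least }\lfloor w/2\rfloor^2
\end{array}
\]
The bounds for $\ch r$, $N$ and $F_{a,1}$ are elementary, so two incomparable chains give the only substantial case in which First-Fit is linear. We have not determined the exact order for the family $N_{b,1}$.

The largest part of the work is the bound $\FF(w,N_{k,k})\leq kw\,2^{O(\sqrt{\log w})}$. Dujmovi\'c, Joret and Wood represent a poset without $\ch k+\ch k$ by intervals, with $O(kw)$ intervals over any point. This is impossible for posets without $N_{k,k}$. We show instead that the elements can be split into a thin part, which has such a representation, and a heavy part, whose intervals do not cross and which decomposes over any point into modules of width at most $w/2$. A direct recursion on these modules would lose a constant factor every time the width is halved. Since heavy intervals do not cross, we can confine this loss to modules that are much narrower than the whole poset. The upper bound for forks has a separate short proof, and the lower bounds come from explicit constructions.

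\section{Definitions}

All posets are finite, subposets are induced, and logarithms are binary. A poset is \emph{$Q$-free} if it has no subposet isomorphic to $Q$. A \emph{$k$-chain} is a chain with $k$ elements, denoted $\ch k$ as a poset. The \emph{height} of a poset is the size of its largest chain. A poset of height $h$ and width $w$ has at most $hw$ elements. The \emph{components} of a poset are those of its comparability graph.

We write $x\parallel y$ if $x$ and $y$ are incomparable. For sets, $A<B$ and $A\parallel B$ mean that the relation holds between every element of $A$ and every element of $B$. The disjoint union of two posets is denoted $A+B$ when $A\parallel B$, and $A\oplus B$ when $A<B$. The latter is a \emph{series composition}. The \emph{diamond} is $\ch1\oplus(\ch1+\ch1)\oplus\ch1$, the \emph{butterfly} is $(\ch1+\ch1)\oplus(\ch1+\ch1)$, and $F_{a,b}=\ch a\oplus(\ch b+\ch1)$ for $a,b\geq1$. A \emph{weak order} is a series composition of antichains. Weak orders are $(\ch2+\ch1)$-free.

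A set $K$ is a \emph{module} of $P$ if every $y\in P-K$ satisfies $y<K$, $y>K$ or $y\parallel K$. To \emph{substitute} a poset for an element $v$ is to replace $v$ by a module that is a copy of this poset and is related to the other elements as $v$ was.

Following~\cite{MW}, a \emph{wall} of $P$ is a partition of $P$ into non-empty chains $W_1,\dots,W_t$ such that, for $i<j$, each element of $W_j$ is incomparable to some element of $W_i$. Its \emph{size} is $t$, and the elements of $W_i$ have \emph{color} $i$. Walls are exactly the possible outputs of First-Fit. Let $\FF(P)$ be the largest size of a wall of $P$. Discarding some of the colors of a wall leaves a wall of a subposet. If $P'$ is a subposet of $P$ then $\FF(P')\leq\FF(P)$, because $P'$ can be presented first. Replacing $Q$ by its dual does not change $\FF(w,Q)$.

An \emph{interval wall} is a finite family of non-empty finite intervals of integers, with repetitions allowed, in which each interval has a positive integer color and meets an interval of every smaller color used by the family. Intervals of the same color may intersect. A family of intervals is \emph{laminar} if any two of its members are disjoint or nested.

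\section{Proofs}

Both upper bounds use the following observation.

\begin{lemma}\label{lem:restrict}
Let $E\subseteq P$ and let $K$ be a module of $P-E$. In any wall of $P$, at most $\FF(K)$ colors occur on $K$ but not on $E$.
\end{lemma}
\begin{proof}
Let $i<j$ be two such colors, and let $v\in K$ have color $j$. Some element $y$ of color $i$ is incomparable to $v$. We have $y\notin E$, and $y$ is equal or comparable to the elements of color $i$ in $K$. Since $K$ is a module of $P-E$, it follows that $y\in K$. So these colors define a wall of a subposet of $K$.
\end{proof}

\subsection{Structure of posets without $N_{k,k}$}

\begin{theorem}\label{thm:structure}
Let $k\geq2$, and let $P$ be an $N_{k,k}$-free poset of width at most $w$. Each element $x\in P$ can be declared \emph{heavy} or \emph{thin} and given a non-empty finite interval $I(x)$ of integers so that the following hold.
\begin{enumerate}[\rm(i)]
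\item If $x\parallel y$, then $I(x)$ meets $I(y)$.
\item The intervals of the heavy elements form a laminar family.
\item Each integer belongs to the intervals of at most $26kw$ thin elements.
\item For each integer $p$, there is a set $E$ with $|E|\leq2kw$ such that the heavy elements $x$ with $p\in I(x)$ can be partitioned into pairwise incomparable modules of $P-E$, each of width at most $w/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The poset $N_{k,k}$ is self-dual, and excluding it means the following.
\begin{equation}\label{eq:rule}
\parbox{0.84\textwidth}{If $B\parallel D$ are $k$-chains, and $x<B$, $x\parallel D$, $y>D$, $y\parallel B$, then $x\not<y$.}
\end{equation}

For a $2k$-chain $C$, let $\Inc(C)$ be the set of all $x$ with $x\parallel C$. Let $\core(C)$ be the set of elements that are both the top of some $k$-chain in $\Inc(C)$ and the bottom of some $k$-chain in $\Inc(C)$. A \emph{piece} of $C$ is a component of $\core(C)$ of height at least $8k$. The set $\Inc(C)-\core(C)$ is a union of two sets of height less than $k$, so it has at most $2kw$ elements. Consequently,
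\begin{equation}\label{eq:few}
\text{at most $10kw$ elements of $\Inc(C)$ lie in no piece of $C$.}
\end{equation}
In the next three claims, $C$ and $C'$ are $2k$-chains and $K$ is a component of $\core(C)$.

\begin{claim}\label{cl:module}
Every $y\notin\Inc(C)$ satisfies $y<K$, $y>K$ or $y\parallel K$.
\end{claim}
\begin{proof}
By duality, it suffices to show that if $y>u$ for some $u\in K$, then $y>K$. No $c\in C$ satisfies $y\leq c$, since $u\parallel C$. As $y\notin\Inc(C)$, there is a largest $c\in C$ with $c<y$, and the elements of $C$ above $c$ are incomparable to $y$. There are fewer than $k$ of them. Otherwise \eqref{eq:rule} fails with $x=c$, with $B$ consisting of $k$ of these elements, and with $D$ a $k$-chain in $\Inc(C)$ whose top is $u$. Hence there is a $k$-chain $C_0\subseteq C$ below $y$.

Now let $v\in K$ with $v>u$, and let $B_0$ be a $k$-chain in $\Inc(C)$ whose bottom is $v$. Applying \eqref{eq:rule} to $B_0$, $C_0$, $u$ and $y$ shows that $y$ is comparable to an element of $B_0$. It cannot be below that element, since $c<y$. So $y>v$. Trivially, $y$ is also above every element below $u$. Since $K$ is connected, $y>K$.
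\end{proof}

\begin{claim}\label{cl:shift}
If $C\cup C'$ is a chain and $C'\parallel K$, then $K$ is a component of $\core(C')$.
\end{claim}
\begin{proof}
Let $u\in K$ and $z\in C'$, and let $y\in\Inc(C)$ be comparable to $u$. We show that $y\parallel z$. This is clear if $z\in C$. Otherwise, by duality, we may assume that $z<B$ for a $k$-chain $B\subseteq C$. Then no element of $\Inc(C)$ is below or equal to $z$. Suppose that $z<y$. Then $y>u$, because $z\parallel u$. A $k$-chain $D$ in $\Inc(C)$ with top $u$ satisfies $z\parallel D$, so \eqref{eq:rule} fails with $x=z$. Hence $y\parallel z$.

The two chains witnessing $u\in\core(C)$ therefore lie in $\Inc(C')$. Thus $K$ is contained in a component $K'$ of $\core(C')$. No element of $C$ is in $\Inc(C')$, so Claim~\ref{cl:module} gives $C\parallel K'$. By symmetry $K'\subseteq\core(C)$, and so $K'=K$.
\end{proof}

\begin{claim}\label{cl:nest}
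If $C'$ contains an element $z$ of $K$, then every component $K'$ of $\core(C')$ satisfies $K'\parallel K$ or $K'\subseteq K-\{z\}$.
\end{claim}
\begin{proof}
Since $K'$ is connected and $z\notin K'$, it suffices to show that if $y\in K'$ is comparable to some $u\in K$, then $y\in K$. By duality, assume that $y>u$. Take a $k$-chain in $\Inc(C')$ with bottom $y$. Its elements are above $u$ and incomparable to $z$, so they lie in $\Inc(C)$ by Claim~\ref{cl:module}. Since $y>u$, the element $y$ is also the top of a $k$-chain in $\Inc(C)$. Thus $y\in\core(C)$, and so $y\in K$.
\end{proof}

We locate each element by its position along a single chain, as is done with a maximum chain in~\cite{HSTWW}. Here the chain has to be chosen more carefully. Call a piece \emph{wide} if its width exceeds $w/2$. Two wide pieces $K,K'$ cannot satisfy $K\parallel K'$. Call a chain \emph{admissible} if none of its $2k$-element subchains has a wide piece. Let $Z=\{z_1<\dots<z_n\}$ be an admissible chain of maximum size. By convention, $z_i$ is below every element of $P$ when $i\leq0$, and above every element when $i>n$.

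\begin{claim}\label{cl:spine}
For every integer $i$, the set $\{x\in P: z_i<x<z_{i+6k}\}$ has height less than $6k$.
\end{claim}
\begin{proof}
Suppose that this set contains a $6k$-chain. It contains at most $6k-1$ elements of $Z$, and replacing them by that chain gives a chain $Z^*$ larger than $Z$. So some $2k$-chain $C\subseteq Z^*$ has a wide piece $K$. By Claim~\ref{cl:module}, each $z\in Z^*$ satisfies $z<K$, $z>K$ or $z\parallel K$. Since $Z$ is admissible, Claim~\ref{cl:shift} shows that fewer than $2k$ elements of $Z\cap Z^*$ are of the last kind. Hence there is a set $Z_0\subseteq Z$ with $|Z_0|>n-8k$, each of whose elements is below $K$ or above $K$.

Among the wide pieces of all $2k$-chains of $P$, choose an inclusion-minimal piece $K_0$ contained in $K$. Let $B_0$ be an $8k$-chain in $K_0$. Then $Z_0\cup B_0$ is a chain larger than $Z$, so some $2k$-chain $C'\subseteq Z_0\cup B_0$ has a wide piece $K'$. As $Z$ is admissible, $C'$ meets $B_0$. By Claim~\ref{cl:nest}, $K'$ is a proper subset of $K_0$, a contradiction.
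\end{proof}

For $x\in P$, let $\ell(x)=\max\{i:z_i<x\}$ and $r(x)=\min\{i:x<z_i\}$. Then $0\leq\ell(x)<r(x)\leq n+1$, and transitivity gives
\begin{equation}\label{eq:overlap}
x\parallel y\quad\Longrightarrow\quad \ell(x)<r(y)\ \text{ and }\ \ell(y)<r(x).
\end{equation}
For $1\leq i\leq n-2k+1$, let $C_i=\{z_i,\dots,z_{i+2k-1}\}$. Declare $x$ heavy if it lies in a piece of some $C_i$, and thin otherwise. Put
\[
I(x)=\begin{cases}
[\ell(x)+1,\ r(x)-2k] & \text{if $x$ is heavy,}\\
[\ell(x)+1-2k,\ r(x)] & \text{if $x$ is thin.}
\end{cases}
\]

Let $K$ be a piece of some $C_i$. By Claim~\ref{cl:module}, $\ell$ and $r$ are constant on $K$. The common interval $I(K)$ of its elements is the set of all $p$ with $C_p\parallel K$, and by Claim~\ref{cl:shift}, $K$ is a piece of each such $C_p$. So the heavy elements whose intervals contain $p$ are exactly the elements of the pieces of $C_p$, and there are none if $C_p$ is undefined. These pieces are pairwise incomparable, and none is wide. By Claim~\ref{cl:module}, property (iv) holds with $E=\Inc(C_p)-\core(C_p)$.

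Next let $K$ and $K'$ be distinct pieces of $C_i$ and $C_j$, respectively. We show that if $K\parallel K'$, then $I(K)$ and $I(K')$ are nested. Let $\ell,r$ and $\ell',r'$ be the values of the two functions on $K$ and on $K'$. If the intervals are not nested, then by symmetry and \eqref{eq:overlap} we may assume that $\ell<\ell'<r<r'$. Then
\[
z_{\ell'}<K',\qquad z_{\ell'}\parallel K,\qquad z_r>K,\qquad z_r\parallel K',\qquad z_{\ell'}<z_r.
\]
Both pieces contain $k$-chains, so this contradicts \eqref{eq:rule}.

If $I(K)$ and $I(K')$ share a point $p$, then $K$ and $K'$ are distinct pieces of $C_p$, and so $K\parallel K'$. This proves (ii). If $I(K)$ and $I(K')$ are disjoint, then $K$ is disjoint from $\Inc(C_j)$ and $K'$ from $\Inc(C_i)$. By two applications of Claim~\ref{cl:module}, a single incomparable pair in $K\times K'$ would then give $K\parallel K'$, and the intervals would be nested. This proves (i) for two heavy elements. The other cases of (i) follow directly from \eqref{eq:overlap}.

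Finally, let $x$ be thin with $p\in I(x)$, so that $\ell(x)<p+2k$ and $r(x)\geq p$. If $r(x)\geq p+4k$, then $x\in\Inc(C_{p+2k})$. If $\ell(x)<p-2k$, then $x\in\Inc(C_{p-2k})$. In the remaining case, $z_{p-2k}<x<z_{p+4k}$. By \eqref{eq:few} and Claim~\ref{cl:spine}, there are at most $10kw+10kw+6kw$ such elements $x$, which proves (iii).
\end{proof}

\subsection{Proof of upper bounds}

We use the theorem that First-Fit colors every interval graph of clique number $\omega$ with at most $8\omega$ colors~\cite{NB,PRV}. The following consequence comes from the merging argument of~\cite[Theorem~3.4]{DJW}.

\begin{lemma}\label{lem:eight}
In an interval wall with $t$ colors, some integer lies in intervals of at least $t/8$ different colors.
\end{lemma}
\begin{proof}
Repeatedly replace two intersecting intervals of the same color by their union. The result is a First-Fit coloring of an interval graph with $t$ colors. This graph has a clique of size at least $t/8$. The intervals of the clique have distinct colors and a common point.
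\end{proof}

The next lemma shows that a few distinct members of a laminar family, however many colors they carry, can be counted without losing a constant factor.

\begin{lemma}\label{lem:laminar}
Let $m\geq1$ be an integer. Consider an interval wall with $t$ colors in which each interval is labeled \emph{big}, \emph{small} or \emph{thin}. Suppose that the big and small intervals together form a laminar family. Suppose also that each integer lies in at most $m$ thin intervals, counted with repetitions, and in at most $\lambda$ big intervals, counted without repetitions. Then for some integer $p$,
\[
t\leq\beta(p)+19\sigma(p)+18m(\lambda+1),
\]
where $\beta(p)$ and $\sigma(p)$ are the numbers of colors that occur on the big and on the small intervals containing $p$, respectively.
\end{lemma}
\begin{proof}
Call the big and small intervals heavy. Starting from $J_0=\mathbb Z$, we construct heavy intervals $J_1\supsetneq J_2\supsetneq\cdots$ and disjoint sets $\Gamma_1,\Gamma_2,\dots$ of $18m$ colors each. A color is \emph{open} after step $s$ if it is not in $\Gamma_1\cup\dots\cup\Gamma_s$ and does not occur on a heavy interval containing $J_s$. The set of open colors only shrinks. We maintain the property that every open color occurs on an interval meeting $J_s$.

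Stop if fewer than $18m$ colors are open after step $s$. Otherwise let $\Gamma_{s+1}$ consist of the $18m$ largest open colors. At least $16m$ of them occur on no thin interval containing an endpoint of $J_s$. Let $\mathcal F$ be the family of intervals that meet $J_s$ and have one of these latter colors. Every member of $\mathcal F$ is a proper subset of $J_s$: the thin ones avoid its endpoints, and the heavy ones are nested with it but do not contain it. Hence $\mathcal F$ is an interval wall with at least $16m$ colors.

By Lemma~\ref{lem:eight}, some integer lies in members of $\mathcal F$ with $2m$ different colors. So it lies in $m$ heavy members of $\mathcal F$ with different colors. Let $J_{s+1}$ be the smallest of these $m$ nested intervals. Its color exceeds every color that remains open, so the required property is maintained. Moreover, at least one of the following holds:
\begin{enumerate}[(a)]
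\item some big interval $J$ satisfies $J_{s+1}\subseteq J\subsetneq J_s$;
\item at least $m$ colors of $\Gamma_{s+1}$ occur on small intervals containing $J_{s+1}$.
\end{enumerate}

Suppose that the process stops after $q$ steps, and take $p\in J_q$. At most $\lambda$ steps satisfy (a), and at most $\sigma(p)/m$ satisfy (b). Every color occurs on a heavy interval containing $p$, belongs to some $\Gamma_s$, or is still open. Therefore
\[
t\leq\beta(p)+\sigma(p)+18m\bigl(\lambda+\sigma(p)/m\bigr)+18m.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Nupper}
For $k,w\geq2$, we have $\FF(w,N_{k,k})\leq kw\,2^{O(\sqrt{\log w})}$, where the implied constant is absolute.
\end{theorem}
\begin{proof}
For real $x\geq1$, let $g(x)$ be the maximum of $\FF(u,N_{k,k})/u$ over integers $1\leq u\leq x$. Let $g(x)=0$ for $x<1$. Fix $\lambda\geq2$.

Take a wall of size $t$ in an $N_{k,k}$-free poset of width at most $u$. The intervals given by Theorem~\ref{thm:structure}, with the colors of their elements, form an interval wall. Label the interval of a heavy element big if the piece containing that element has width greater than $u/\lambda$, and small otherwise. The pieces over any integer are pairwise incomparable, so their widths sum to at most $u$. Thus Lemma~\ref{lem:laminar} applies with $m=26ku$. Let $p$ be the integer it provides, and let $u_1$ and $u_2$ be the total widths of the big and of the small pieces over $p$. By property (iv) and Lemma~\ref{lem:restrict},
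\[
\beta(p)\leq2ku+g(u/2)\,u_1\qquad\text{and}\qquad\sigma(p)\leq2ku+g(u/\lambda)\,u_2.
\]
We have $u_1+u_2\leq u$ and $40+18\cdot26(\lambda+1)\leq1000\lambda$. Since $g$ is non-decreasing, it follows that for all $x\geq1$,
\[
g(x)\leq\max\{g(x/2),\ 19\,g(x/\lambda)\}+1000k\lambda.
\]
Take $\lambda=2^s$ for an integer $s\geq1$. Induction on $i\geq0$ gives
\[
g(2^i)\leq(i+1)\cdot19^{i/s}\cdot1000k\,2^s.
\]
Now put $i=\lceil\log w\rceil$ and $s=\lceil\sqrt i\,\rceil$.
\end{proof}

\begin{theorem}\label{thm:Fupper}
For fixed $a\geq1$ and $b\geq2$, we have $\FF(w,F_{a,1})\leq aw$ and $\FF(w,F_{a,b})=O(w\log w/\log\log w)$.
\end{theorem}
\begin{proof}
In a poset of width at most $w$, at most $(a-1)w$ elements are not the top of an $a$-chain. If the poset is $F_{a,b}$-free, then discarding the colors of these elements from a wall leaves a wall of an $F_{1,b}$-free poset. This also holds for $b=1$. So it suffices to treat $a=1$. An $F_{1,1}$-free poset is $N$-free, so its incomparability graph has no induced path on four vertices, and First-Fit is optimal on such graphs~\cite{CS}. This gives the first bound.

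Let $b\geq2$, and let $W_1,\dots,W_t$ be a wall of an $F_{1,b}$-free poset $P$ of width at most $w$. Let $y_j$ be the least element of $W_j$, and let $D_j=\{x:x\leq y_j\}$.

We first show that at most $bw$ colors occur on $D_j$. Suppose that $u<y_j$ has color $i$. Since $u<W_j$, we have $i<j$. So some $v\in W_i$ is incomparable to $y_j$, and necessarily $v>u$. Thus color $i$ occurs among the elements that are incomparable to $y_j$ and have a common lower bound with it. This set contains no $b$-chain, since $P$ is $F_{1,b}$-free. Hence $D_j$ carries at most $(b-1)w+1\leq bw$ colors.

Let $X_0=D_1\cup\dots\cup D_t$. For $s=1,2$, let $X_s$ be the set of bottoms of $b$-chains in $X_{s-1}$. These three sets are closed downwards in $P$, and $E=X_0-X_2$ has at most $2bw$ elements. Let $K$ be a component of $X_2$. We claim that if $y\notin X_1$ is above some $u\in K$, then $y>K$. Indeed, let $v\in K$ with $v>u$, and let $B$ be a $b$-chain in $X_1$ with bottom $v$. The set $B\cup\{u,y\}$ does not induce $F_{1,b}$, so $y$ is comparable to an element of $B$. It must be above that element, so $y>v$. The claim follows since $K$ is connected.

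In particular, $K$ is a module of $P-E$. Also, each element of $K$ is below a maximal element of $X_0$. Such an element is some $y_j$ and is not in $X_1$, so the claim gives $K\subseteq D_j$. Every color occurs on $X_0$, and hence Lemma~\ref{lem:restrict} gives
\[
t\leq2bw+\sum_K\min\{\FF(K),\,bw\},
\]
where $K$ ranges over the components of $X_2$. The widths of these components sum to at most $w$.

Define $g$ as in the previous proof, with $F_{1,b}$ in place of $N_{k,k}$, and let $\lambda\geq2$. Using the bound $bw$ for the components of width greater than $w/\lambda$, we obtain
\[
g(x)\leq2b+\max\{g(x/\lambda),\,b\lambda\}.
\]
Therefore $g(w)\leq b\lambda+2b(1+\log w/\log\lambda)$. For $w\geq16$, take $\lambda=\sqrt{\log w}$.
\end{proof}

\subsection{Proof of lower bounds}

The first three constructions use repeated substitution, a device also used for ladder-free posets in~\cite{BKKMS}. Each produces a sequence of widths, and the following remark covers the widths in between. If $Q$ is connected and some $Q$-free poset of width at most $m$ has a wall of size $cm$, then disjoint incomparable copies of this poset give
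\begin{equation}\label{eq:copies}
\FF(w,Q)\geq\lfloor w/m\rfloor\,cm\geq cw/2\qquad\text{for all }w\geq m.
\end{equation}

Let $N[A,B,C,D]$ be the disjoint union of posets $A,B,C,D$ with the added relations $A<B$, $A<D$ and $C<D$. Each of its antichains lies in $A\cup C$, in $B\cup C$ or in $B\cup D$. Suppose that $A$ and $D$ both have walls of size $t$, that $C$ has a wall of size $t'$, and that $B$ is an antichain. Then
\begin{equation}\label{eq:gadget}
N[A,B,C,D]\text{ has a wall of size }t+t'+|B|.
\end{equation}
To see this, unite the $i$-th chains of $A$ and $D$ for each $i$, then list the chains of $C$, and finish with the elements of $B$ as singletons.

Note that $N_{b,c}=N[\ch1,\ch b,\ch c,\ch1]$. Since $N$ has no module of size $2$ or $3$, every module of $N_{b,c}$ other than the whole poset lies in one of these four parts.

\begin{theorem}\label{thm:Flower}
We have $\FF(w,F_{1,2})=\Omega(w\log w/\log\log w)$ and $\FF(w,N_{2,1})=\Omega(w\log w)$.
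\end{theorem}
\begin{proof}
Call a poset \emph{simple} if the elements above any given element form a weak order. Simple posets are $F_{1,2}$-free. If $A$ and $C$ are simple and $B$ and $D$ are antichains, then $N[A,B,C,D]$ is simple.

Let $G$ be a simple poset of width at most $m$ with a wall of size $cm$, where $c\geq1$. Let $B$ and $D$ be antichains of sizes $m$ and $cm$. Put $P_0=\varnothing$ and $P_{j+1}=N[G,B,P_j,D]$. By induction and \eqref{eq:gadget}, $P_j$ is simple, has width at most $m'=(c+j)m$, and has a wall of size $j(c+1)m$. Write this size as $c'm'$. For $j=\lceil2c^2+c\rceil$ we have
\[
c+\tfrac12\leq c'\leq c+1\qquad\text{and}\qquad m'\leq5c^2m.
\]
Start from a single point and apply this operation $i$ times. The resulting parameters satisfy $c\geq1+i/2$ and $m\leq5^i(i!)^2$. The first bound now follows from \eqref{eq:copies}.

For the second bound, let $G_0$ be a single point and let $G_{i+1}=N[G_i,B_i,G_i,G_i]$, where $B_i$ is an antichain of size $2^i$. Then $G_i$ has width $2^i$ and, by \eqref{eq:gadget}, a wall of size $(1+i/2)2^i$. Suppose that $G_i$ is $N_{2,1}$-free and that $G_{i+1}$ contains a copy of $N_{2,1}=N[\ch1,\ch2,\ch1,\ch1]$. The four parts of $G_{i+1}$ cut this copy into proper modules, which must be its own four parts. Since $N$ has no non-trivial automorphism, the part $\ch2$ lies in the antichain $B_i$, a contradiction. So every $G_i$ is $N_{2,1}$-free, and \eqref{eq:copies} applies.
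\end{proof}

\begin{theorem}\label{thm:Nlower}
We have $\FF(w,N_{2,2})\geq w\,2^{\Omega(\sqrt{\log w})}$.
\end{theorem}
\begin{proof}
We define families $T_t$ of colored closed real intervals, each interval being heavy or thin. Let $T_0$ be empty. For $t\geq1$, the family $T_t$ consists of:
\begin{itemize}
\item the thin interval $[-1,1]$ with color $t$;
\item for each even $j$ with $1\leq j<t$, the heavy interval $[1,j+1]$ with color $j$, and a copy of $T_{j-1}$ scaled to lie in $(j,j+1)$;
\item for each odd $j$ with $1\leq j<t$, the heavy interval $[-j-1,-1]$ with color $j$, and a copy of $T_{j-1}$ scaled to lie in $(-j-1,-j)$.
\end{itemize}
By induction, the colors define a wall of size $t$ in the corresponding interval order, the thin intervals are pairwise disjoint, and the heavy intervals form a laminar family. Moreover, each point lies in at most $t/2$ heavy intervals. Indeed, a point in the open interval reserved for $T_{j-1}$ lies in at most $\lceil(t-j)/2\rceil+(j-1)/2\leq t/2$ of them, and any other point lies in at most $\lceil(t-1)/2\rceil\leq t/2$.

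Let $G$ be an $N_{2,2}$-free poset of width at most $m$ with a wall of size $cm$, where $c\geq1$, and put $t=2\lceil3c\rceil$. Form $G'$ from the interval order of $T_t$ by substituting $G$ for each heavy interval and an antichain of size $cm$ for each thin interval. Pairwise intersecting intervals have a common point, so $G'$ has width at most $m'=(t/2+c)m$. Color each element by the pair formed by the color of its interval and its color in the substituted poset. In lexicographic order, these pairs give a wall of size $tcm$. Writing this size as $c'm'$, we have
\[
\tfrac32c\leq c'\leq2c\qquad\text{and}\qquad m'\leq5cm.
\]

Suppose that $G'$ contains a copy of $N_{2,2}$, with chains $x<u_1<u_2$ and $v_1<v_2<y$, where $x<y$. The copy does not lie in a single substituted poset, so these posets cut it into proper modules. Thus only the pairs $\{u_1,u_2\}$ and $\{v_1,v_2\}$ can share an interval. Both pairs do, since $\{u_1,u_2,v_2,y\}$ and $\{x,u_1,v_1,v_2\}$ each induce $\ch2+\ch2$, which an interval order does not contain. The two shared intervals are heavy, and they intersect, so they are nested. But the interval of $x$ meets only the second of them, and the interval of $y$ meets only the first. This contradiction shows that $G'$ is $N_{2,2}$-free.

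Starting from a single point, $i$ applications of this operation give $(3/2)^i\leq c\leq2^i$ and $m\leq2^{O(i^2)}$. The theorem follows from \eqref{eq:copies}.
\end{proof}

The last construction stacks layers, each of which leaves behind a chain carrying all of its colors. This idea appears in the lower bounds of~\cite{DJW,MW}. For the diamond, the exact value is known from~\cite{KS}.

\begin{lemma}\label{lem:quadratic}
We have $\FF(w,Q)\geq\lfloor w/2\rfloor^2$ whenever $Q$ or its dual contains one of the following posets:
\begin{gather*}
R_1=\ch1\oplus(\ch1+\ch1)\oplus\ch1,\qquad R_2=(\ch1+\ch1)\oplus\ch1\oplus(\ch1+\ch1),\\
R_3=(\ch2+\ch1)\oplus(\ch1+\ch1),\qquad R_4=(\ch2+\ch2)\oplus\ch1,\qquad R_5=N[\ch2,\ch1,\ch1,\ch1].
\end{gather*}
\end{lemma}
\begin{proof}
Let $n=\lfloor w/2\rfloor$. Let $P$ have elements $a_{s,i}$ and $x_{s,i}$ for $1\leq s,i\leq n$, where $s$ is called the \emph{layer}, and the relations
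\[
a_{s,i}<a_{t,i}\ \ (s<t),\qquad x_{s,i}<x_{s,j}\ \ (i<j),\qquad a_{s,i}<x_{t,j}\ \ (s\leq t,\ i\leq j).
\]
Obtain $P^+$ from $P$ by also putting each $a_{s,i}$ below all elements of all higher layers. Both posets are unions of $2n$ chains.

List the chains $\{a_{s,i},x_{s,i}\}$ by increasing $s$, and within a layer by decreasing $i$. An element of a later chain is incomparable to $a_{s,i}$ if it lies in layer $s$, and to $x_{s,i}$ otherwise. So both posets have a wall of size $n^2$. It remains to show that each $R_i$ is absent from one of them.

In $P$, the elements between any two comparable elements form a chain, so there is no $R_1$. The elements below any $a_{s,i}$ form a chain, as do those above any $x_{s,i}$, so there is no $R_2$.

In $P^+$, the elements above any $x_{s,i}$ again form a chain. So every common lower bound of two incomparable elements is an $a$-element. The $a$-elements form a weak order, and hence there is no $R_3$.

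Next suppose that $P^+$ contains $R_4$. Its top cannot be an $a$-element, so it is some $x_{t,j}$. The set of elements below $x_{t,j}$ is the series composition of a weak order and a subset of layer $t$, so the $\ch2+\ch2$ lies in layer $t$. But the tops of any two $2$-chains in one layer are $x$-elements, and so they are equal or comparable. Hence there is no $R_4$.

Finally, suppose that $P^+$ contains $R_5$, with chains $u<u'<v$ and $y<y'$, where $u'<y'$. As $u$ and $u'$ are common lower bounds of $v\parallel y'$, they are $a$-elements, in layers $s<s'$. Since $y$ is incomparable to both, it is an $x$-element in a layer $t\leq s$. Then $y'$ is also in layer $t$, contradicting $u'<y'$.
\end{proof}

\subsection{Proof of the classification}

A poset is \emph{ladder-like} if it can be partitioned into chains $X$ and $Y$ so that no element of $Y$ is below an element of $X$. We use two results of Milans and Wigal~\cite{MW}. The first is their estimate for the butterfly, stated as (e) below. The second is that $\FF(w,Q)\geq2^w-1$ if $Q$ has width $2$ and is not a series composition of ladder-like posets.

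\begin{theorem}\label{thm:main}
Let $Q$ be a fixed non-empty poset other than $\ch1$ and $\ch1+\ch1$.
\begin{enumerate}[\rm(a)]
\item If $Q$ or its dual is $\ch r$, $\ch r+\ch s$, $N$ or $F_{a,1}$, then $\FF(w,Q)=\Theta(w)$.
\item If $Q$ or its dual is $F_{a,b}$ with $b\geq2$, then $\FF(w,Q)=\Theta(w\log w/\log\log w)$.
\item If $Q$ or its dual is $N_{b,1}$ with $b\geq2$, then $\FF(w,Q)$ is $\Omega(w\log w)$ and at most $w\,2^{O(\sqrt{\log w})}$.
\item If $Q=N_{b,c}$ with $b,c\geq2$, then $\FF(w,Q)=w\,2^{\Theta(\sqrt{\log w})}$.
\item If $Q$ is the butterfly, then $\FF(w,Q)=(1+o(1))w^{3/2}$.
\item In every other case, $\FF(w,Q)\geq\lfloor w/2\rfloor^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (a), the lower bound is given by an antichain of size $w$. For the upper bounds, an $\ch r$-free poset has at most $(r-1)w$ elements; $\FF(w,\ch k+\ch k)\leq8(2k-3)w$ for $k\geq2$ by~\cite{DJW}; $\FF(w,N)=w$ by~\cite{CS}; and $F_{a,1}$ is covered by Theorem~\ref{thm:Fupper}. If $Q'$ is a subposet of $Q$, then $\FF(w,Q')\leq\FF(w,Q)$. So (b), (c) and (d) follow from Theorems~\ref{thm:Nupper}, \ref{thm:Fupper}, \ref{thm:Flower} and~\ref{thm:Nlower}.

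To prove (f), suppose that $\FF(w,Q)<\lfloor w/2\rfloor^2$ for some $w$. We show that $Q$ appears in (a)--(e). First-Fit is unbounded on posets of width $2$~\cite{K86}, so $Q$ has width at most $2$, and we may assume that it is not a chain. By Lemma~\ref{lem:quadratic}, neither $Q$ nor its dual contains any $R_i$.

Write $Q=Q_1\oplus\dots\oplus Q_q$, where the blocks $Q_i$ are the components of the incomparability graph. Call a block \emph{large} if it has at least two elements. Since $R_1$ is excluded, only $Q_1$ and $Q_q$ can be large.

Suppose that there are two large blocks. Then $q=2$, since $R_2$ is excluded. The incomparability graph of a block is connected and triangle-free, so a block with at least three elements contains $\ch2+\ch1$. Since $R_3$ and its dual are excluded, both blocks have two elements, and $Q$ is the butterfly.

Suppose next that $q\geq2$ and there is one large block. Up to duality, $Q=\ch a\oplus Q_q$ with $a\geq1$. Since $R_1$ is excluded, no two incomparable elements of $Q_q$ have a common upper bound. So each component of the poset $Q_q$ has a least element. A large block has no least element, so $Q_q$ is disconnected, and having width $2$ it consists of two incomparable chains. Since the dual of $R_4$ is excluded, one of them is a single point. Thus $Q$ is a fork.

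Finally, suppose that $q=1$. By the result of Milans and Wigal, $Q$ is ladder-like, say with chains $X$ and $Y$. If $X\parallel Y$, we are in case (a). Otherwise, let $D\neq\varnothing$ be the set of elements of $Y$ that are above some element of $X$. All elements of $D$ are above the same subset $A$ of $X$. Indeed, if not, there are $x<x'$ in $X$ and $y<y'$ in $D$ with $x<y$, $x'<y'$ and $x'\parallel y$, and these induce $R_1$. Hence
\[
Q=N[A,\ X-A,\ Y-D,\ D].
\]
Both $X-A$ and $Y-D$ are non-empty, since $Q$ is not a series composition of two non-empty posets. As $R_5$ and its dual are excluded, $|A|=|D|=1$. So $Q=N_{b,c}$ for some $b,c\geq1$. The dual of $N_{b,c}$ is $N_{c,b}$, so $Q$ appears in (a), (c) or (d).
\end{proof}

\end{document}
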